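\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\cell{\operatorname{cell}}
\newcommand\cof{\operatorname{cof}}
\newcommand\id{\operatorname{id}}
\newcommand\op{\mathrm{op}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cx{\mathcal{X}}
\newcommand\ff{\mathbb{F}}


\begin{document}
\title[A criterion for cofibrant generation]
{A criterion for cofibrant generation of pure monomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
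We determine the locally finitely presentable categories whose pure monomorphisms are cofibrantly generated: they are those in which any two sections of a split epimorphism between finitely presentable objects are interchanged by an endomorphism. For $\lambda$-pure monomorphisms in a locally $\lambda$-presentable category, the analogous condition together with continuity along chains is necessary and sufficient. We also prove, in ZFC, that for uncountable $\lambda$ a locally finitely presentable additive category has enough $\lambda$-pure injectives if and only if it is pure semisimple.
\end{abstract}

\maketitle

\section{Introduction}

An embedding of modules, or of algebras of any kind, is pure if it reflects the solvability of finite systems of equations. One would like to build all pure monomorphisms from a set of them by pushouts, transfinite compositions and retracts. When this is possible, they are said to be cofibrantly generated. There are then enough pure injectives, and pure injectivity can be tested on a set of morphisms. By \cite{LRV} (see also \cite{CKR}), cofibrant generation also amounts to the existence of a stable independence relation on the category of pure embeddings.

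Several cases are understood. Borceux and Rosick\'y \cite{BR} treated categories with effective unions of pure subobjects. Lieberman, Positselski, Rosick\'y and Vasey \cite{LPRV} proved that pure monomorphisms are cofibrantly generated in every locally finitely presentable \emph{additive} category, although such unions fail to be effective already for abelian groups. More recently, Cox, Feigert, Kamsma, Mazari-Armida and Rosick\'y \cite{CFKMR} settled the case of \emph{presheaves}: cofibrant generation holds in $\Set^\cc$ exactly when, of any two morphisms of $\cc$ with a common domain, one factors through the other. A Baer criterion for the corresponding categories of acts is given in \cite{FHM}. The general criteria of \cite{LRV} and \cite{CKR} apply to many classes of morphisms, but they are smallness conditions involving objects of every size.

The aim of this paper is to settle the question for all locally finitely presentable categories, by a condition on finitely presentable objects alone. Pure monomorphisms are cofibrantly generated if and only if, for all morphisms $f,g:X\to Z$ of finitely presentable objects with a common retraction $r$, there is $s:Z\to Z$ such that
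$$
sf=g\qquad\text{and}\qquad sg=f
$$
(Corollary~\ref{lfp}). In an additive category one can take $s=fr+gr-\id_Z$, which gives the theorem of \cite{LPRV}. The characterization in \cite{CFKMR} follows by a short computation as well. We also obtain an optimal bound on the size of the generators.

In fact we treat $\lambda$-pure monomorphisms in a locally $\lambda$-presentable category, for every regular cardinal $\lambda$. They are cofibrantly generated if and only if the condition above holds for $\lambda$-presentable objects and $\lambda$-purity is continuous along chains (Theorem~\ref{main}). Continuity is automatic for $\lambda=\aleph_0$, but it is a severe restriction otherwise. We show that, for uncountable $\lambda$, a locally finitely presentable additive category does not even have enough $\lambda$-pure injectives unless it is pure semisimple (Theorem~\ref{uncountable}). For modules, Cort\'es-Izurdiaga and \v Saroch \cite{CS} proved this under the hypothesis that $0^\sharp$ does not exist; they also showed outright that $\aleph_1$-pure injective modules are pure injective. Our proof uses no hypothesis beyond ZFC.

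We make no use of the representation categories of \cite{LPRV}. Our condition says that relations defined by positive-primitive formulas are difunctional, that is, two instances of such a formula define sets which are equal or disjoint. Formulas with this property are called normal in Palyutin's work on Horn classes \cite{Pa,Pa1}. On the categorical side, difunctionality is the Mal'tsev condition \cite{CLP}, studied for exact completions in \cite{RV}. We use it to show that enough squares of pure monomorphisms are effective, and then argue as in \cite{Ba} and \cite{BR}.

The last section contains examples. Among other things, we find that a congruence modular variety has cofibrantly generated pure monomorphisms if and only if it is abelian, and that cofibrant generation may fail in a category of acts all of whose objects are pure injective.

\section{Preliminaries}

Throughout, $\lambda$ is an infinite regular cardinal, $\ck$ is a locally $\lambda$-presentable category, and $\ca$ is a skeleton of its full subcategory of $\lambda$-presentable objects. We fix an infinite cardinal $\nu$ such that $\nu^{<\lambda}=\nu$ and $\ca$ has at most $\nu$ morphisms.

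We use the following facts from \cite{AR} freely. The assignment $M\mapsto\ck(-,M)$ identifies $\ck$ with the category of functors $\ca^{\op}\to\Set$ preserving $\lambda$-small limits. For each regular $\mu\geq\lambda$, the category $\ck$ is locally $\mu$-presentable, and its $\mu$-presentable objects are closed under $\mu$-small colimits. The category $\ck^\to$ of morphisms and the category of spans in $\ck$ are locally $\mu$-presentable too. Their $\mu$-presentable objects are the diagrams of $\mu$-presentable objects.

For a morphism $f:X\to Y$ and an object $M$, put
$$
[f](M)=\{vf\mid v:Y\to M\}\subseteq\ck(X,M).
$$
One may think of $f$ as a positive-primitive formula and of $[f](M)$ as its set of solutions. Every morphism $M\to N$ carries $[f](M)$ into $[f](N)$.

\begin{defi}
A morphism $m:M\to N$ is \emph{$\lambda$-pure} if, for all $f:X\to Y$ in $\ca$ and all $u:X\to M$, the condition $mu\in[f](N)$ implies $u\in[f](M)$. An object is \emph{$\lambda$-pure injective} if it is injective with respect to all $\lambda$-pure morphisms. There are \emph{enough} $\lambda$-pure injectives if every object has a $\lambda$-pure morphism to one. We omit $\lambda$ when it equals $\aleph_0$.
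\end{defi}

\begin{rem}\label{basic}
Split monomorphisms are $\lambda$-pure, and $\lambda$-pure morphisms are monomorphisms. They are closed under composition, and under retracts and $\lambda$-directed colimits in $\ck^\to$. If $gf$ is $\lambda$-pure, then so is $f$. For all this see \cite[2.28--2.30]{AR}. They are also stable under pushouts \cite[Proposition~15]{AR1}.
\end{rem}

A chain $(A_i)_{i\leq\delta}$ is \emph{smooth} if $A_j$ is the colimit of $(A_i)_{i<j}$ for each limit ordinal $j\leq\delta$. The morphism $A_0\to A_\delta$ is then the \emph{transfinite composition} of the morphisms $A_i\to A_{i+1}$. For a set $\cx$ of morphisms, $\cell(\cx)$ denotes the class of transfinite compositions of pushouts of members of $\cx$, and $\cof(\cx)$ the class of their retracts in $\ck^\to$. Both classes are closed under pushouts and transfinite compositions. A class of the form $\cof(\cx)$ is \emph{cofibrantly generated}.

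\begin{rem}\label{soa}
By the small object argument (see \cite{B}), every morphism is a member of $\cell(\cx)$ followed by a morphism with the right lifting property with respect to $\cof(\cx)$. This has two consequences.
\begin{enumerate}
\item For $m:M\to N$ in $\cof(\cx)$, there is a split monomorphism $j:N\to N'$ with $jm\in\cell(\cx)$.
\item If $\lambda$-pure monomorphisms are cofibrantly generated, then there are enough $\lambda$-pure injectives.
\end{enumerate}
\end{rem}

We now introduce the two conditions which appear in the main theorem.

\begin{defi}
We say that $\lambda$-purity is \emph{continuous} in $\ck$ if the following hold for every limit ordinal $\delta$ and every smooth chain $(A_i)_{i\leq\delta}$.
\begin{enumerate}
\item[(C1)] If each $A_i\to A_{i+1}$ is $\lambda$-pure, then so is $A_0\to A_\delta$.
\item[(C2)] A morphism $A_\delta\to B$ is $\lambda$-pure whenever its restrictions to all the $A_i$, $i<\delta$, are.
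\end{enumerate}
\end{defi}

By Remark~\ref{basic}, both conditions always hold for $\lambda=\aleph_0$.

\begin{defi}
We call $\ck$ \emph{$\lambda$-symmetric} if, for every $r:Z\to X$ in $\ca$ and all $f,g:X\to Z$ with $rf=rg=\id_X$, there is $s:Z\to Z$ with $sf=g$ and $sg=f$.
\end{defi}

A cospan $X\xrightarrow{f}Z\xleftarrow{g}Y$ in $\ca$ defines a \emph{$\lambda$-pp relation} $R$, given on each object $M$ by
$$
R(M)=\{(wf,wg)\mid w:Z\to M\}\subseteq\ck(X,M)\times\ck(Y,M).
$$
We call $w$ a \emph{witness} for the pair $(wf,wg)$. Since $R(M)=[e](M)$ for $e=(f,g):X+Y\to Z$, the relation $R$ is preserved by all morphisms and reflected by $\lambda$-pure ones. It is \emph{difunctional} if, for every $M$,
$$
(x,y),\ (x',y),\ (x',y')\in R(M)\quad\Longrightarrow\quad(x,y')\in R(M).
$$
The next lemma is a form of a familiar equivalence from the theory of Mal'tsev categories (compare \cite{CLP,RV}).

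\begin{lemma}\label{difun}
The category $\ck$ is $\lambda$-symmetric if and only if every $\lambda$-pp relation is difunctional.
\end{lemma}
\begin{proof}
Let $f,g:X\to Z$ be sections of $r$, and let $R$ be the relation they define. Then $R(Z)$ contains $(g,g)$, $(f,g)$ and $(f,f)$, with witnesses $gr$, $\id_Z$ and $fr$. If $R$ is difunctional, then $(g,f)\in R(Z)$, and a witness is the required $s$.

Conversely, let $\ck$ be $\lambda$-symmetric and let $R$ be defined by $X\xrightarrow{f}Z\xleftarrow{g}Y$. Form $W=Z+_XZ+_YZ$, with coprojections $e_1,e_2,e_3$ satisfying $e_1f=e_2f$ and $e_2g=e_3g$. Both $e_1$ and $e_3$ are sections of the codiagonal $W\to Z$, so some $s:W\to W$ interchanges them. Let $w_1,w_2,w_3:Z\to M$ be witnesses for $(x',y')$, $(x',y)$ and $(x,y)$, respectively. They induce $w:W\to M$, and
$$
wse_2f=wse_1f=w_3f=x,\qquad wse_2g=wse_3g=w_1g=y'.
$$
Hence $(x,y')\in R(M)$.
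\end{proof}

We will also need the usual L\"owenheim--Skolem argument (compare \cite[2.33]{AR}), with an explicit bound.

\begin{lemma}\label{ls}
Every morphism from a $\lambda$-presentable object to an object $L$ of $\ck$ factors through a $\lambda$-pure morphism $L_0\to L$ with $L_0$ $\nu^+$-presentable. The same is true in $\ck^\to$.
\end{lemma}
\begin{proof}
Regard $L$ as a functor $\ca^{\op}\to\Set$, and equip $\coprod_{X\in\ca}L(X)$ with the following partial operations. For each $f$ in $\ca$, take $L(f)$ and an operation choosing a preimage under $L(f)$ whenever one exists. For each $\lambda$-small diagram in $\ca$, with colimit $X$, take the operation sending a compatible family to the element of $L(X)$ it determines. These are at most $\nu$ operations, each of arity less than $\lambda$. So the given morphism generates a subset $L_0$ of cardinality at most $\nu$.

This subset is a subfunctor preserving $\lambda$-small limits, hence an object of $\ck$, and the chosen preimages make $L_0\to L$ $\lambda$-pure. The canonical diagram of $L_0$ with respect to $\ca$ has at most $\nu$ morphisms, so $L_0$ is $\nu^+$-presentable. Since $\ca^\to$ has at most $\nu$ morphisms, the argument applies to $\ck^\to$ too.
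\end{proof}

\section{Cofibrant generation}

We begin by showing that symmetry gives a large supply of effective squares, that is, cellular squares in the terminology of \cite{LRV}. The idea is to replace the pullback squares of \cite{BR} by squares which are $\lambda$-pure as morphisms of $\ck^\to$.

\begin{propo}\label{effective}
Let $\ck$ be $\lambda$-symmetric, and consider a commutative square
$$
\xymatrix@=3pc{
M\ar[r]^m & N\\
M_0\ar[u]^u\ar[r]_{m_0} & N_0\ar[u]_v
}
$$
in which $m$ is $\lambda$-pure in $\ck$ and $(u,v):m_0\to m$ is $\lambda$-pure in $\ck^\to$. Then $m_0$ and the induced morphism $h:M+_{M_0}N_0\to N$ are $\lambda$-pure.
\end{propo}
\begin{proof}
A morphism $\id_X\to m$ in $\ck^\to$ is the same as a morphism $X\to M$. Testing the purity of $(u,v)$ on the morphisms $(f,f):\id_X\to\id_Y$, we see that $u$ is $\lambda$-pure. Hence so are $vm_0=mu$ and $m_0$.

Write $P=M+_{M_0}N_0$, with coprojections $p:M\to P$ and $q:N_0\to P$. Let $R$ be the $\lambda$-pp relation defined by $X\xrightarrow{f}Z\xleftarrow{g}Y$. We claim that, for $a:X\to M$ and $b:Y\to N_0$,
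\begin{equation}\tag{$*$}
(ma,vb)\in R(N)\quad\Longrightarrow\quad(pa,qb)\in R(P).
\end{equation}
Let $w:Z\to N$ be a witness for $(ma,vb)$, so that $(a,w):f\to m$ is a morphism of $\ck^\to$. Let $o$ be the morphism from the initial object to $Y$. Then $g$ and $b$ determine morphisms $o\to f$ and $o\to m_0$, whose composites to $m$ agree because $wg=vb$. Purity of $(u,v)$ yields $(a_0,w_0):f\to m_0$ with $w_0g=b$. Thus $(m_0a_0,b)\in R(N_0)$, and so $(mua_0,vb)\in R(N)$.

In $N$, therefore, $ma$ and $mua_0$ are $R$-related to a common element. This is itself a $\lambda$-pp relation, defined by $X\to Z+_YZ\leftarrow X$. As $m$ is $\lambda$-pure, there is $b':Y\to M$ with $(a,b'),(ua_0,b')\in R(M)$. Since $pu=qm_0$, the set $R(P)$ contains
$$
(pa,pb'),\qquad(pua_0,pb'),\qquad(pua_0,qb).
$$
Now $(*)$ follows from Lemma~\ref{difun}.

Finally, let $e:U\to V$ be in $\ca$, and let $t:U\to P$ satisfy $ht\in[e](N)$. The span $M\leftarrow M_0\to N_0$ is a $\lambda$-directed colimit of spans $X\leftarrow C\to Y$ in $\ca$, and $P$ is the colimit of their pushouts. So for one of these pushouts $Q=X+_CY$ we have $t=ct'$, where $t':U\to Q$, and where $c:Q\to P$ restricts to morphisms of the form $pa$ on $X$ and $qb$ on $Y$. Let $e':Q\to Z$ be the pushout of $e$ along $t'$, and let $R$ be defined by the restrictions of $e'$ to $X$ and $Y$. Since $hct'$ factors through $e$, the morphism $hc$ factors through $e'$. This means that $(ma,vb)\in R(N)$. By $(*)$, there is a witness $w':Z\to P$ for $(pa,qb)$. Then $w'e'=c$, so $t=w'e't'$ factors through $e$.
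\end{proof}

\begin{coro}\label{cellular}
If $\ck$ is $\lambda$-symmetric and satisfies {\rm(C2)}, then every $\lambda$-pure monomorphism is a transfinite composition of pushouts of $\lambda$-pure monomorphisms between $\nu^+$-presentable objects.
\end{coro}
\begin{proof}
Let $m:M\to N$ be $\lambda$-pure, and let $t_\alpha:X_\alpha\to N$, $\alpha<\gamma$, list all morphisms from objects of $\ca$ to $N$. We construct a smooth chain $(L_\alpha)_{\alpha\leq\gamma}$ with compatible $\lambda$-pure morphisms $l_\alpha:L_\alpha\to N$, starting from $l_0=m$. At limit steps, purity is ensured by (C2).

Given $l_\alpha$, view $t_\alpha$ as a morphism of $\ck^\to$ from $0\to X_\alpha$ to $l_\alpha$, where $0$ is initial. By Lemma~\ref{ls}, it factors through a $\lambda$-pure morphism $m_0\to l_\alpha$, with $m_0:M_0\to N_0$ a morphism of $\nu^+$-presentable objects. Put $L_{\alpha+1}=L_\alpha+_{M_0}N_0$. By Proposition~\ref{effective}, both $m_0$ and the induced $l_{\alpha+1}$ are $\lambda$-pure, and $t_\alpha$ factors through $l_{\alpha+1}$.

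In the end, $l_\gamma$ is a monomorphism through which every $t_\alpha$ factors. So $\ck(X,l_\gamma)$ is bijective for all $X$ in $\ca$, and $l_\gamma$ is an isomorphism.
\end{proof}

For the converse we need a form of local character. The first part of its proof is the standard construction of subcomplexes, in the spirit of the Hill lemma and of the fat small object argument \cite{MRV}.

\begin{lemma}\label{local}
Suppose that the class of $\lambda$-pure monomorphisms is $\cof(\cx)$ for a set $\cx$. Let $\mu\geq\lambda$ be a regular cardinal such that the members of $\cx$ have $\mu$-presentable domains and codomains. Let $m:M\to N$ be $\lambda$-pure, and let $t:T\to N$ be a morphism with $T$ $\mu$-presentable. Then there are a pushout
$$
\xymatrix@=3pc{
M\ar[r]^p & P\\
C\ar[u]\ar[r] & D\ar[u]_q
}
$$
with $C$ and $D$ $\mu$-presentable, and morphisms $h:P\to N$ and $t':T\to P$, such that:
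\begin{enumerate}
\item $hp=m$, $ht'=t$, and $t'$ factors through $q$;
\item for all $f:X\to Y$ in $\ca$ and $u:X\to M+T$, if $(m,t)u\in[f](N)$, then $(p,t')u\in[f](P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Remark~\ref{soa}(1), there are $j:N\to N'$ and $r:N'\to N$ such that $rj=\id_N$ and $jm$ is the composite of a smooth chain $(M_\alpha)_{\alpha\leq\gamma}$. Here $M_{\alpha+1}$ is the pushout of a member $X_\alpha\to Y_\alpha$ of $\cx$ along some $a_\alpha:X_\alpha\to M_\alpha$.

For $S\subseteq\gamma$, we attempt to define a smooth chain $(M^S_\alpha)_{\alpha\leq\gamma}$ with compatible morphisms $M^S_\alpha\to M_\alpha$. Put $M^S_0=M$, and $M^S_{\alpha+1}=M^S_\alpha$ for $\alpha\notin S$. For $\alpha\in S$, we require that $a_\alpha$ factor through $M^S_\alpha$, and put $M^S_{\alpha+1}=M^S_\alpha+_{X_\alpha}Y_\alpha$. Call $S$ \emph{closed} if the requirement is always met, and then write $M^S=M^S_\gamma$.

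Whenever $M^S_\beta$ is defined, $M^S_\beta\to M_\beta$ is the composite of the smooth chain
$$
\bigl(M^S_\beta+_{M^S_\alpha}M_\alpha\bigr)_{\alpha\leq\beta}.
$$
The $\alpha$th step of this chain is an isomorphism if $\alpha\in S$, and a pushout of $X_\alpha\to Y_\alpha$ otherwise. Thus $M^S_\beta\to M_\beta$ is $\lambda$-pure. In particular it is a monomorphism, so the factorizations of the $a_\alpha$ are unique.

By induction on $\alpha$, if $S\subseteq S'$, then $M^S_\alpha\to M_\alpha$ factors through $M^{S'}_\alpha$ whenever both are defined. Hence unions of closed sets are closed. Another induction, using that colimits commute with colimits, shows that $S\mapsto M^S_\alpha$ takes directed unions of closed sets to directed colimits. Each ordinal $\alpha\leq\gamma$ is a closed set, with $M^\alpha=M_\alpha$.

Every $\alpha<\gamma$ belongs to a closed subset of $\alpha+1$ of cardinality less than $\mu$. Indeed, by induction $\alpha$ is the $\mu$-directed union of its closed subsets $S$ of cardinality less than $\mu$. So $a_\alpha$ factors through $M^S=M^S_\alpha$ for one of them, and $S\cup\{\alpha\}$ is closed.

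It follows that $N'$ is the $\mu$-directed colimit of the $M^S$ with $S$ closed and $|S|<\mu$. Choose such an $S$ for which $jt=nt^S$, where $n:M^S\to N'$ is the canonical morphism and $t^S:T\to M^S$. Let $m^S:M\to M^S$ be the canonical morphism. We have $j(m,t)=n(m^S,t^S)$ and $n$ is $\lambda$-pure, so (2) holds with $M^S,m^S,t^S$ in place of $P,p,t'$.

The object $m^S$ is $\mu$-presentable in $M/\ck$, since it is built by $\mu$-small colimits from the $\mu$-presentable objects $M+X_\alpha$ and $M+Y_\alpha$ of that category. Write $m^S$ as a $\mu$-directed colimit in $\ck^\to$ of morphisms $C_d\to D_d$ between $\mu$-presentable objects. Then $M^S$ is the $\mu$-directed colimit in $M/\ck$ of the objects $P_d=M+_{C_d}D_d$. For sufficiently large $d$, the colimit morphism $c:P_d\to M^S$ has a section $\sigma$ in $M/\ck$, and $t^S=ct'$ for some $t':T\to P_d$ which factors through $D_d$. As $c\sigma t^S=ct'$, we may increase $d$ so that $\sigma t^S=t'$. Put $P=P_d$ and $h=rnc$. Then (1) holds, and (2) follows from $\sigma(m^S,t^S)=(p,t')$.
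\end{proof}

\begin{propo}\label{necsym}
If $\lambda$-pure monomorphisms are cofibrantly generated, then $\ck$ is $\lambda$-symmetric.
\end{propo}
\begin{proof}
Let $f,g:X\to Z$ be morphisms of $\ca$ with a common retraction, and let $R$ be the relation they define. As in Lemma~\ref{difun}, $R(Z)$ contains $(f,f)$, $(f,g)$ and $(g,g)$. We must show that it contains $(g,f)$.

Take $\mu$ as in Lemma~\ref{local}, and let $N=Z^\mu$, with projections $\pi_l$, $l<\mu$. For $i<\mu$, put $M_i=Z^{i+1}$, and let $M_i\to N$ be the morphism whose $l$th component is the projection with index $\min(i,l)$. These are split monomorphisms forming a chain of subobjects of $N$. The induced morphism $m:M\to N$ from the colimit of the chain is $\lambda$-pure by Remark~\ref{basic}. Define $t:X\to N$ by $\pi_lt=f$ for even $l$ and $\pi_lt=g$ for odd $l$.

Apply Lemma~\ref{local} to $m$ and $t$. The morphism $C\to M$ factors through some $M_i$. Choose an odd $j\geq i$ and an even $k\geq i$. Since $\pi_jm$ and $\pi_km$ agree on $M_i$, there is $d:P\to Z$ with
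$$
dp=\pi_km\qquad\text{and}\qquad dq=\pi_jhq.
$$
Let $c:X\to M_{k+1}\to M$ be the morphism with components $\pi_lt$ for $l\leq k$ and $g$ for $l=k+1$. Every component of the pair $(t,mc)$ is one of $(f,f)$, $(f,g)$, $(g,g)$. Hence $(t,mc)\in R(N)$, and Lemma~\ref{local}(2) gives $(t',pc)\in R(P)$. Applying $d$, we find that $R(Z)$ contains $(\pi_jt,\pi_kmc)=(g,f)$.
\end{proof}

The next proof counts the branches of a tree. This device goes back to Shelah's work on unsuperstable theories, and is used for modules in \cite{S}, for example.

\begin{propo}\label{neccont}
If $\lambda$-pure monomorphisms are cofibrantly generated, then $\lambda$-purity is continuous.
\end{propo}
\begin{proof}
Condition (C1) holds for any class of the form $\cof(\cx)$. For (C2), let $A$ be the colimit of a chain $(A_i)_{i<\delta}$, and let $k:A\to B$ have $\lambda$-pure restrictions $k_i:A_i\to B$. Passing to a cofinal subchain, we may assume that $\delta$ is an infinite regular cardinal. Choose a strong limit cardinal $\theta>\delta$ of cofinality $\delta$, so large that Lemma~\ref{local} applies to $\mu=\theta^+$ and all the $A_i$ are $\mu$-presentable. Call a sequence of elements of $\theta$ a \emph{node} if its length is less than $\delta$, and a \emph{branch} if its length is $\delta$. There are $\theta$ nodes and, by K\"onig's theorem, more than $\theta$ branches.

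Given a set $\Gamma$ of branches, order the nodes and the members of $\Gamma$ by extension. Place $A_i$ at each node of length $i$ and $B$ at each member of $\Gamma$, and connect them by the morphisms of the chain and the $k_i$. Let $N_\Gamma$ be the colimit of this diagram. Put $T=N_\emptyset$, and write $N$ for the colimit using all branches. Let $t_\Gamma:T\to N_\Gamma$ and $t:T\to N$ be the canonical morphisms. The object $T$ is $\mu$-presentable, and $N$ is the $\mu$-directed colimit of the $N_\Gamma$ with $|\Gamma|\leq\theta$.

The coprojection $m:A_0\to N$ at the empty node is $\lambda$-pure, since its composite with the evident morphism $N\to B$ is $k_0$. Apply Lemma~\ref{local} to $m$ and $t$. The resulting object $P$ is $\mu$-presentable, so $h$ factors through some $h':P\to N_\Gamma$ with $|\Gamma|\leq\theta$. Enlarging $\Gamma$, we may assume that $h't'=t_\Gamma$. Choose a branch $b\notin\Gamma$, and let $a:A\to T$ be induced by the nodes below $b$. Note that $ta$ factors through $k$, by way of the copy of $B$ placed at $b$.

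We claim that $t_\Gamma a$ is $\lambda$-pure. By Remark~\ref{soa}(2), there is a $\lambda$-pure $e:A\to E$ with $E$ $\lambda$-pure injective. For each $i<\delta$, choose $e_i:B\to E$ such that $e_ik_i$ is the restriction of $e$ to $A_i$. We define a cocone on the diagram of $N_\Gamma$. At a node below $b$, use the restriction of $e$. Any other node, and any member of $\Gamma$, first differs from $b$ at some position $i$. There we use $e_ik_l$ for a node of length $l$, and $e_i$ for a branch. These choices are compatible, since such a sequence extends a node below $b$ only if that node has length at most $i$. We obtain a morphism $N_\Gamma\to E$ whose composite with $t_\Gamma a$ is $e$. This proves the claim.

Now let $f:X\to Y$ be in $\ca$, and let $u:X\to A$ satisfy $ku\in[f](B)$. Then $tau\in[f](N)$, so $t'au\in[f](P)$ by Lemma~\ref{local}(2). Applying $h'$ gives $t_\Gamma au\in[f](N_\Gamma)$, and the claim yields $u\in[f](A)$. Thus $k$ is $\lambda$-pure.
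\end{proof}

\begin{theo}\label{main}
The following are equivalent for a locally $\lambda$-presentable category $\ck$.
\begin{enumerate}
\item The $\lambda$-pure monomorphisms are cofibrantly generated.
\item The category $\ck$ is $\lambda$-symmetric, and $\lambda$-purity is continuous in $\ck$.
\item The $\lambda$-pure monomorphisms are precisely the transfinite compositions of pushouts of $\lambda$-pure monomorphisms between $\nu^+$-presentable objects.
\end{enumerate}
\end{theo}
\begin{proof}
Propositions~\ref{necsym} and~\ref{neccont} show that (1) implies (2). Assuming (2), one inclusion in (3) is Corollary~\ref{cellular}, and the other follows from (C1) and stability under pushouts. Finally, (3) implies (1) because $\lambda$-pure monomorphisms are closed under retracts and there is, up to isomorphism, only a set of $\nu^+$-presentable objects.
\end{proof}

\begin{coro}\label{lfp}
Let $\ck$ be locally finitely presentable, and let $\nu=|\operatorname{Mor}\ca|+\aleph_0$. The following are equivalent.
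\begin{enumerate}
\item Pure monomorphisms are cofibrantly generated.
\item Any two sections of a split epimorphism between finitely presentable objects are interchanged by an endomorphism.
\item Every $\aleph_0$-pp relation is difunctional.
\item Every pure monomorphism is a transfinite composition of pushouts of pure monomorphisms between $\nu^+$-presentable objects.
\end{enumerate}
In this case $\ck$ has enough pure injectives, and an object is pure injective as soon as it is injective with respect to pure monomorphisms between $\nu^+$-presentable objects.
\end{coro}
\begin{proof}
Purity is continuous, so the equivalence follows from Theorem~\ref{main} and Lemma~\ref{difun}. The last assertions follow from Remark~\ref{soa}(2) and from (4).
\end{proof}

\begin{rem}
By \cite[Theorem~3.1]{LRV}, whose proof is completed in \cite{CKR}, condition (1) of Corollary~\ref{lfp} holds if and only if the category of objects of $\ck$ and pure monomorphisms has a stable independence relation. So the existence of such a relation is also decided by the finitary condition (2).
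\end{rem}

\section{Uncountable purity in additive categories}

Every locally $\lambda$-presentable additive category is $\lambda$-symmetric, with $s=fr+gr-\id_Z$. By Theorem~\ref{main}, its $\lambda$-pure monomorphisms are cofibrantly generated exactly when $\lambda$-purity is continuous. We now determine when this happens in a locally \emph{finitely} presentable additive category.

Such a category is \emph{pure semisimple} if all its pure monomorphisms split, or equivalently, if all its objects are pure injective. We use one classical fact \cite[3.5]{C}: an object $N$ is pure injective provided that, for each finitely presentable $X$, the subgroups $[f](N)$ of $\ck(X,N)$, where $f:X\to Y$ and $Y$ is finitely presentable, satisfy the descending chain condition. The pigeonhole argument at the end of the next proof is an elementary instance of the idea of Shelah's black box (see \cite{EM}).

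\begin{propo}\label{box}
Let $\ck$ be a locally finitely presentable additive category which is not pure semisimple, and let $\lambda$ be an uncountable regular cardinal. Then some object of $\ck$ has no $\aleph_1$-pure morphism to a $\lambda$-pure injective object.
\end{propo}
\begin{proof}
By the fact just recalled, there are an object $N$ and morphisms $f_n:X\to Y_n$ of finitely presentable objects such that
$$
[f_0](N)\supsetneq[f_1](N)\supsetneq[f_2](N)\supsetneq\cdots.
$$
Let $I$ be a set. In this proof, a \emph{branch} is a sequence $b=((i_n,j_n))_{n<\omega}$ of pairs of elements of $I$ with $i_n\neq j_n$, and a \emph{node} is a finite sequence of such pairs. The node formed by the first $n$ terms of $b$ is denoted $b|n$. Let $M(I)$ be the universal object equipped with morphisms
$$
z_n,\ a_{\eta,i},\ y_b:X\to M(I),\qquad w_{b,n}:Y_n\to M(I),
$$
for all $n<\omega$, $i\in I$, nodes $\eta$ and branches $b$, subject to the relations
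$$
y_b-\sum_{k<n}d_{b,k}=w_{b,n}f_n,\qquad\text{where}\quad d_{b,k}=z_k+a_{b|k,i_k}-a_{b|k,j_k}.
$$
Thus $M(I)$ is the cokernel of a morphism between coproducts of copies of $X$ and the $Y_n$. The construction is functorial with respect to injections of sets. We will show that $M(\lambda)$ is the required object.

First, we claim that there is no $x:X\to M(I)$ with
\begin{equation}\tag{$**$}
x-\sum_{k<n}z_k\in[f_n](M(I))\qquad\text{for all }n<\omega.
\end{equation}
Suppose there is. As $X$ is finitely presentable, $x$ factors through an object presented by a finite set $G$ of the generators and finitely many relations among them. So any morphism from $M(I)$ which annihilates $G$ also annihilates $x$. Let $\Gamma$ be the finite set of branches $b$ such that $y_b$ or some $w_{b,l}$ belongs to $G$. Choose $n$ so large that the nodes $b|n$, $b\in\Gamma$, are distinct, and that $G$ contains neither $z_n$ nor any $a_{\eta,i}$ with $\eta$ of length $n$. Pick $c\in[f_n](N)\setminus[f_{n+1}](N)$.

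We define $h:M(I)\to N$. Send $z_n$ to $c$, send $a_{b|n,i_n}$ to $-c$ for each $b=((i_k,j_k))_k$ in $\Gamma$, and send all other $z_k$ and $a_{\eta,i}$ to $0$. For every branch $b$, this sends $d_{b,k}$ to $0$ if $k\neq n$, and sends $d_{b,n}$ to an integer multiple $c_b$ of $c$. Moreover $c_b=0$ for $b\in\Gamma$. Send $y_b$ to $c_b$. Then $y_b-\sum_{k<l}d_{b,k}$ goes to $0$ if $l>n$, and to $c_b\in[f_n](N)\subseteq[f_l](N)$ if $l\leq n$. So we can choose images of the $w_{b,l}$ satisfying the relations, and we choose $0$ when $b\in\Gamma$. The resulting $h$ annihilates $G$, whence $hx=0$. Applying $h$ to $(**)$ with index $n+1$ gives $-c\in[f_{n+1}](N)$, a contradiction.

Next, for every set $J\supseteq\lambda$, the morphism $\iota:M(\lambda)\to M(J)$ is $\lambda$-pure. Each generator and each relation involves only countably many indices. Since $\lambda$ is uncountable, every $M(I)$ is therefore the $\lambda$-directed colimit of the $M(I_0)$ with $I_0\subseteq I$ and $|I_0|<\lambda$. Suppose that $\iota u=vf$, where $f$ is a morphism of $\lambda$-presentable objects. There is $J_0\subseteq J$ with $|J_0|<\lambda$ such that $u$ factors through $M(J_0\cap\lambda)$, $v$ factors through $M(J_0)$, and the equation already holds in $M(J_0)$. Choose an injection $J_0\to\lambda$ fixing $J_0\cap\lambda$ pointwise. Composing with the induced morphism $M(J_0)\to M(\lambda)$ shows that $u$ factors through $f$.

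Finally, let $e:M(\lambda)\to E$ be a morphism with $E$ $\lambda$-pure injective. Take $J\supseteq\lambda$ with $|J|>|\ck(X,E)|$, and extend $e$ to $e':M(J)\to E$. For every node $\eta$ there are distinct $i,j\in J$ with $e'a_{\eta,i}=e'a_{\eta,j}$. By recursion, we obtain a branch $b$ with $e'd_{b,k}=ez_k$ for all $k$. Hence
$$
e'y_b-\sum_{k<n}ez_k\in[f_n](E)\qquad\text{for all }n<\omega.
$$
Let $V$ be the object presented by generators $x,z_n:X\to V$ and $w_n:Y_n\to V$ with relations $x-\sum_{k<n}z_k=w_nf_n$, $n<\omega$. Let $g:X^{(\omega)}\to V$ and $z:X^{(\omega)}\to M(\lambda)$ be the morphisms from the countable copower of $X$ with components $z_n$. Then $g$ is a morphism of $\aleph_1$-presentable objects, and we have shown that $ez\in[g](E)$ while $z\notin[g](M(\lambda))$. So $e$ is not $\aleph_1$-pure.
\end{proof}

\begin{theo}\label{uncountable}
Let $\ck$ be a locally finitely presentable additive category and $\lambda$ an uncountable regular cardinal. The following are equivalent.
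\begin{enumerate}
\item The $\lambda$-pure monomorphisms are cofibrantly generated.
\item There are enough $\lambda$-pure injectives.
\item The category $\ck$ is pure semisimple.
\end{enumerate}
\end{theo}
\begin{proof}
Remark~\ref{soa}(2) shows that (1) implies (2). Since $\lambda$-pure morphisms are $\aleph_1$-pure, Proposition~\ref{box} shows that (2) implies (3). Under (3), the split, $\lambda$-pure and pure monomorphisms coincide, so (1) follows from Corollary~\ref{lfp}.
\end{proof}

\begin{rem}
(1) The category $\Ab$ is $\lambda$-symmetric for every $\lambda$ and is not pure semisimple. So continuity cannot be omitted from Theorem~\ref{main} for any uncountable $\lambda$.

(2) A question of Rosick\'y, recalled in \cite{WYS}, asks whether a locally presentable additive category has enough $\lambda$-pure injectives for some $\lambda$. If $\lambda$ ranges, as usual, over the cardinals for which the category is locally $\lambda$-presentable, the answer is negative. Take $\Ab\times\cl$, where $\cl$ is a locally presentable abelian category whose directed colimits are not exact (see \cite{PR} for examples). This category is not locally finitely presentable, and the first factor excludes every uncountable $\lambda$.
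\end{rem}

\section{Examples}

We first apply Corollary~\ref{lfp} to varieties and to presheaves, and then examine the sharpness of our results.

\begin{exam}\label{maltsev}
Let $\ck$ be locally finitely presentable, and suppose that every finitely presentable $Z$ admits a morphism $p:Z^3\to Z$ satisfying $p(x,y,y)=x=p(y,y,x)$. If $f$ and $g$ are sections of $r:Z\to X$, then $s=p(fr,\id_Z,gr)$ interchanges them. So pure monomorphisms are cofibrantly generated. With $p(x,y,z)=x-y+z$, this covers affine spaces over a ring, and all slices and coslices of locally finitely presentable additive categories.
\end{exam}

An algebra is \emph{abelian} if, for every term $t$, it satisfies the implication
$$
t(a,\bar u)=t(a,\bar v)\quad\Longrightarrow\quad t(b,\bar u)=t(b,\bar v).
$$

\begin{coro}
If pure monomorphisms are cofibrantly generated in a variety of finitary algebras, then all its algebras are abelian. For congruence modular varieties, the converse holds too.
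\end{coro}
\begin{proof}
The equation $t(x,\bar u)=t(x,\bar v)$ defines an $\aleph_0$-pp relation between $x$ and $(\bar u,\bar v)$. It always relates both $a$ and $b$ to $(\bar u,\bar u)$. If it is difunctional and relates $a$ to $(\bar u,\bar v)$, it therefore relates $b$ to $(\bar u,\bar v)$.

Conversely, by Herrmann's theorem \cite{He}, a nonempty abelian algebra $Z$ in a congruence modular variety is polynomially equivalent to a module. Then $x-y+z$ is a homomorphism $Z^3\to Z$, and Example~\ref{maltsev} applies.
\end{proof}

In particular, a variety of groups has cofibrantly generated pure monomorphisms if and only if it consists of abelian groups. No nontrivial variety of lattices or of unital rings has them.

\begin{exam}\label{presheaves}
We recover the characterization of \cite{CFKMR}. For an element $z$ of a functor $\cc\to\Set$, let $\langle z\rangle$ be the subfunctor it generates. Suppose that, of any two morphisms of $\cc$ with a common domain, one factors through the other. Then, of any two elements of $\langle z\rangle$, one lies in the subfunctor generated by the other. Given sections $f,g$ of $r:Z\to X$ in $\Set^\cc$, let $U=f(X)\setminus g(X)$ and put
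$$
s(z)=\begin{cases}gr(z)&\text{if }\langle z\rangle\text{ meets }U,\\ fr(z)&\text{otherwise.}\end{cases}
$$
Both $fr$ and $gr$ are the identity on $f(X)\cap g(X)$, and it follows that $sf=g$ and $sg=f$. Naturality with respect to a morphism $c$ needs checking only when $\langle z\rangle$ contains some $e\in U$ while $\langle cz\rangle$ misses $U$. In that case $cz\in\langle e\rangle\subseteq f(X)$, so $cz\in f(X)\cap g(X)$ and $s(cz)=cz=gr(cz)=cs(z)$.

Conversely, suppose that $u$ and $v$ have domain $C$ and that neither factors through the other. Take three copies of $\cc(C,-)$. Glue the first to the second along $\langle u\rangle$, and the second to the third along $\langle v\rangle$. The pairs $(uz,vz)$ form an $\aleph_0$-pp relation. Using subscripts for the copies, it contains $(u_3,v_3)$, $(u_1,v_3)=(u_2,v_2)$ and $(u_1,v_1)$. It does not contain $(u_3,v_1)$, since no copy contains both elements. So it is not difunctional.
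\end{exam}

\begin{exam}
The last assertions of Corollary~\ref{lfp} do not imply its conditions (1)--(4), even for acts. Let $S=\{1,e,f,0\}$ be the commutative monoid with zero in which $e$ and $f$ are idempotents and $ef=0$. Neither of $e,f$ divides the other, so pure monomorphisms of $S$-acts are not cofibrantly generated.

Nevertheless, every pure inclusion $A\subseteq B$ splits, so that every $S$-act is pure injective. We may assume that $B$ is nonempty. Then so is $A$, by purity, and we choose a fixed point $a_0\in0A$. Extend the identity of $A$ to $\rho:B\to A$ as follows. If $0b\notin A$, put $\rho(b)=a_0$. Now suppose that $0b\in A$ and $b\notin A$. If both $eb$ and $fb$ lie in $A$, use purity to choose $\rho(b)\in A$ with $e\rho(b)=eb$ and $f\rho(b)=fb$. If exactly one of them lies in $A$, let $\rho(b)$ be that one. If neither does, put $\rho(b)=0b$. Whenever $0b\in A$, both $\rho(eb)$ and $e\rho(b)$ equal $eb$ if $eb\in A$, and $0b$ otherwise. The same holds for $f$, so $\rho$ is a homomorphism.
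\end{exam}

\begin{exam}
The bound in Corollary~\ref{lfp} is optimal for every infinite $\nu$. Let $G$ be an elementary abelian $2$-group of cardinality $\nu$, and let $\ck$ be the category of $G$-sets. Then $\ca$ has $\nu$ morphisms, and pure monomorphisms are cofibrantly generated by Example~\ref{presheaves}. Call a $G$-set \emph{small} if it has a presentation with fewer than $\nu$ generators and relations. Let $M$ be the coproduct of the orbits $G/H$ with $|H|<\nu$.

A small $G$-set maps to $G/H$, where $H$ is generated by the group elements occurring in its relations, and hence it maps to $M$. Since monomorphisms of $G$-sets are coproduct injections, $M$ is injective with respect to all monomorphisms between small $G$-sets. For the same reasons, $M\to M+1$ is pure. It does not split, because $M$ has no fixed point. Thus the pure monomorphisms between small $G$-sets neither generate all pure monomorphisms nor suffice to test pure injectivity.
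\end{exam}

\begin{exam}
If $\lambda$ is strongly compact, then the equivalence of (1) and (2) in Theorem~\ref{uncountable} does not extend to locally $\lambda$-presentable additive categories. Let $\ca$ be the opposite of the category of $\ff_2$-vector spaces of dimension less than $\lambda$. As $\lambda$ is inaccessible, $\ca$ has $\lambda$-small colimits and its hom-sets have cardinality less than $\lambda$. Its free completion $\ck$ under $\lambda$-directed colimits is additive and locally $\lambda$-presentable, and $\ca\to\ck$ preserves $\lambda$-small colimits.

The product $\ff_2^\omega$ is the limit of the spaces $\ff_2^n$. The inclusion $\ff_2^{(\omega)}\to\ff_2^\omega$ is not an epimorphism, although its composites with the projections to the $\ff_2^n$ are split epimorphisms. Read in $\ck$, this is a failure of (C2). So $\lambda$-pure monomorphisms are not cofibrantly generated.

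On the other hand, a $\lambda$-directed inverse system of nonempty sets $S_i$ of cardinality less than $\lambda$ has a nonempty limit. To see this, choose a point in each $S_i$ and take the limit of these points along a $\lambda$-complete ultrafilter containing the tails of the index set. Let $F\in\ca$ be the one-dimensional space. Given a $\lambda$-pure $M\to N$ and a morphism $M\to F$, write the former as a $\lambda$-directed colimit of morphisms $M_i\to N_i$ of $\ca$. The sets of extensions of $M_i\to F$ to $N_i$ are nonempty by purity, and a point of their limit is an extension to $N$. So $F$ and all its powers are $\lambda$-pure injective.

Now let $f:X\to Y$ be in $\ca$, and suppose that $u:X\to M$ does not factor through $f$. Write $M$ as a $\lambda$-directed colimit of objects $X_i$ of $\ca$, with compatible $u_i:X\to X_i$ inducing $u$. By linear algebra, the set of $h:X_i\to F$ with $hu_i\notin[f](F)$ is nonempty. A point of the limit of these sets is a morphism $h:M\to F$ with $hu\notin[f](F)$. Hence the canonical morphism $M\to F^{\ck(M,F)}$ is $\lambda$-pure, and $\ck$ has enough $\lambda$-pure injectives.
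\end{exam}

\end{document}
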